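\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mball}{m_{\mathrm{ball}}}
\newcommand{\mex}{m_{\mathrm{ex}}}
\newcommand{\mcrit}{m_{\mathrm{crit}}}
\newcommand{\mopt}{m_{\mathrm{opt}}}
\newcommand{\Tcrit}{T_{\mathrm{crit}}}

\newtheorem{mainthm}{Theorem}
\newtheorem{mainprp}[mainthm]{Proposition}
\newtheorem{mainconj}[mainthm]{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\title{Symmetry breaking in the liquid drop model without screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

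\begin{document}

\begin{abstract}
We prove that the liquid drop model with the pure Riesz interaction $|x|^{-\alpha}$ has non-radial
minimizers in every sufficiently high dimension $n$. They occur whenever
$n^{2/3}\ll n-\alpha\ll n$, for all masses in an interval around the mass at which one ball and two
balls have equal energy. Symmetry breaking therefore does not require screening, and the conjectured
classification of minimizers fails even if balls are replaced by arbitrary radial sets. The
phenomenon recurs at the subsequent splitting thresholds. The proof bounds the energy of solids of
revolution by a Willmore-type functional of their profile, for which two drops joined by a neck are
better than two separate drops.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the shape of minimizers in the generalized liquid drop model
\begin{equation}\label{minpb}
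e(m)=\inf\big\{\cE(E):E\subset\R^n,\ |E|=m\big\},\qquad
\cE(E)=P(E)+\int_{E\times E}\frac{dx\,dy}{|x-y|^\alpha}.
\end{equation}
Here $n\ge2$, $0<\alpha<n$, $P(E)$ is the perimeter of $E$, and $|E|$ is its volume, or mass.
Gamow's model of the nucleus corresponds to $n=3$ and $\alpha=1$.

Four masses play a role. We call $\mball$ the largest mass up to which balls are minimizers, and
$\mex$ the supremum of the masses for which a minimizer exists. The other two are explicit. At the
mass $\mcrit$, one ball has the same energy as two infinitely distant balls of half its mass. At the
mass $\mopt$, the energy-per-mass ratio of a ball is smallest. The following facts are known.
\begin{itemize}
\item Balls are the only minimizers for small masses, for all $n$ and $\alpha$
\cite{KM1,KM2,Jul,BC,FFMMM}.
\item Minimizers exist for all $m\le\mcrit$ \cite{FN}.
\item If $\alpha\le2$, then $\mex$ is finite \cite{KM1,KM2,LO,FN}. See \cite{MPR} for recent remarks
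on nonexistence in general.
\item Chodosh and Gianocca \cite{CG} proved that $\mball=\mcrit=\mex$ in Gamow's model. The same
identities hold for $n=3$ and $\alpha$ close to $1$ \cite{GZ}, and for $n=2$ when $\alpha$ is small
\cite{KM1} or $\alpha=1$ \cite{plane}.
\end{itemize}
These results led to the following expectation; see \cite{FN} and \cite{BMP}.

\begin{mainconj}\label{conj}
For all $n\ge2$ and $\alpha\in(0,n)$, we have $\mball=\mcrit=\mex$.
\end{mainconj}

Bronsard, Merlet and Pegon \cite{BMP} discovered that the picture changes when the interaction is
screened. For a truncated Coulomb kernel in $\R^3$ they obtained minimizers which are not radial, by
showing that long cylinders have a better energy-per-mass ratio than balls and shells. For Riesz
kernels with integer $\alpha\in(1,n)$ they proved that cylinders are worse than balls. This
suggested that screening is the cause of the symmetry breaking.

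We show that the symmetry breaks for the Riesz kernel itself. Put
\[
p=n-\alpha,\qquad \eps=\frac pn,
\]
and, for a small number $c>0$, consider the range of parameters
\begin{equation}\tag{$R_c$}
c^{-1}n^{2/3}\le n-\alpha\le cn .
\end{equation}
It is nonempty in every dimension $n\ge c^{-6}$. A set is called \emph{radial} if, up to a null set,
it is invariant under the rotations about some point. We write $P_m$ for the perimeter of a ball of
mass $m$.

\begin{mainthm}[Non-radial minimizers]\label{thm1}
There is a universal constant $c>0$ with the following property. Assume $(R_c)$ and
\[
(1-c)\,\mcrit\le m\le(1+c\eps)\,\mcrit .
\]
Then Problem~\eqref{minpb} has a minimizer, and no minimizer is radial. More precisely:
\begin{enumerate}
\item[(i)] every radial set $F$ of mass $m$ satisfies $\cE(F)\ge e(m)+c\,\frac\eps n\,P_m$;
\item[(ii)] every minimizer $E$ and every ball $B$ of mass $m$ satisfy $|B\setminus E|\ge c\,\eps^4m$.
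\end{enumerate}
In particular $\mball<\mcrit<\mex$.
\end{mainthm}

Thus Conjecture~\ref{conj} cannot be repaired by allowing shells or any other radial sets. By (ii),
when $\alpha/n$ is fixed the minimizers stay at a distance from all balls which does not shrink as
$n\to\infty$. Like all minimizers of \eqref{minpb}, they are connected
\cite[Proposition~1.3]{BMP}.

For larger masses one considers \emph{generalized minimizers}. These are finite families of sets,
called components, which minimize the sum of the energies at fixed total mass. They always exist,
and they were expected to consist of equal balls (see \cite{MPR}). In the range $(R_c)$ one has
$\mcrit/\mopt=\sqrt2+O(c)$, and the $k$-ball configuration becomes the best family of balls near the
mass $\sqrt{k(k-1)}\,\mopt$. Our second result shows that the symmetry breaks after each of these
thresholds.

\begin{mainthm}[Larger masses]\label{thm2}
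Let $\mathcal K$ be a compact subset of $\bigcup_{k\ge2}\big[\sqrt{k(k-1)},k\big)$. There is $c>0$,
depending on $\mathcal K$, such that if $(R_c)$ holds and $m/\mopt\in\mathcal K$, then every
generalized minimizer of mass $m$ has a non-radial component.
\end{mainthm}

We know of no earlier example of a non-radial minimizer for a Riesz kernel. Non-radial
\emph{critical points} of Gamow's functional were constructed by Frank \cite{Fra}, and critical points
resembling two balls joined by a neck by del Pino, Frank and Musso \cite{dPFM}. By \cite{CG}, none of
these is a minimizer.

The dimensions required by our proof are very large, and we have not tried to estimate them. The
theorems say nothing about $n=3$ or about the Coulomb exponent $\alpha=n-2$. They also do not identify
the minimizers: we only exhibit dumbbell-shaped competitors which beat every radial set.

\medskip
Let us outline the argument. We write $b(m)$ for the energy of a ball of mass $m$, and set
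\[
T(m)=\frac{b(m)-P_m}{P_m},\qquad u=\log\frac m{\mopt},\qquad \omega=\eps+\frac{n^2}{p^3}.
\]
The relevant energy differences are of size $\frac\eps nP_m$, and $\omega$ measures the relative
errors. Under $(R_c)$ we have $\omega\le2c$. For bounded $u$, the next proposition shows that radial
sets improve on the ball only by an error term, since $T(m)^2=\frac\eps n\,O(\omega)$.

\begin{mainprp}\label{prp_radial}
For all $n$, $\alpha$ and $m$, every radial set $F$ of mass $m$ satisfies
$\cE(F)\ge b(m)-T(m)^2P_m$.
\end{mainprp}

Our competitors are solids of revolution. We call \emph{profile} a smooth probability density
$\rho=e^\psi\le1$ on $\R$ such that $\psi(s)\le C-s^2/C$ for some $C>0$ and such that
$\psi,\psi',\psi''$ grow at most polynomially. We put
\[
E_\rho=\big\{(x',z)\in\R^{n-1}\times\R:\ |x'|^{n-1}<\rho(\sqrt n\,z)\big\},
\]
and we denote by $E_{\rho,m}$ the dilate of $E_\rho$ with mass $m$. We also set
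$\av{h}=\int_\R h\rho$ and
\begin{equation}\label{defY}
Y=-\psi-\psi''-\tfrac12\psi'^2-c_0,\qquad c_0=1+\tfrac12\log(2\pi).
\end{equation}

\begin{mainprp}\label{prp_solid}
Let $\rho$ be a profile and $U>0$. If $(R_{1/2})$ holds and $|u|\le U$, then
\[
\frac{\cE(E_{\rho,m})-b(m)}{P_m}\le\frac\eps{2n}\Big(\av{(Y-u)^2}-u^2+C\omega\Big),
\]
where $C$ depends only on $\rho$ and $U$.
\end{mainprp}

To leading order, $Y$ is the mean curvature of $\partial E_\rho$ minus that of the ball of the same
mass. So $\av{(Y-u)^2}$ is a Willmore energy with spontaneous curvature $u$. It appears because the
changes in the perimeter and in the Riesz energy cancel at first order. A Gaussian profile has
$Y\equiv0$ and represents a ball. A family of $j$ equal balls obeys the same formula with
$Y\equiv\log j$, so one ball and two balls tie near $u=\frac12\log2$. The last ingredient says that
joining two balls by a neck lowers the mean of $Y$ at a much smaller quadratic cost.

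\begin{mainprp}\label{prp_neck}
For $\ell\ge5$, consider the profile
\[
\rho_\ell(s)=\frac{e^{-s^2/2}}{\sqrt{2\pi}}\;\frac{1+\cosh(\ell s)}{1+e^{\ell^2/2}} .
\]
The corresponding function $Z=\log2-Y$ satisfies $\av Z>0$ and
$\av{Z^2}\le\dfrac{14}{\ell^2}\av Z$.
\end{mainprp}

For $\ell=5$ and $u=\frac12\log2$ we get
$\av{(Y-u)^2}-u^2=\av{Z^2}-\av Z\log2<0$, because $14/25<\log2$. Hence the dumbbell beats the ball,
and then every radial set. The same gain rules out splitting, which gives existence. Note that this
mechanism is invisible to a comparison of optimal energy-per-mass ratios: our bound never goes below
the ratio of the best ball.

Some of the ideas come from elsewhere. The number $\av Y$ is the deficit in the logarithmic Sobolev
inequality, whose appearance in high-dimensional limits of geometric inequalities is classical
\cite{Bec}. The role of Gaussian mixtures for this deficit was emphasized in \cite{ELS}. The function
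$\sqrt{\rho_\ell}$ is a sum of two Gaussian standing waves of the logarithmic Schr\"odinger equation
\cite{BM}. The existence argument is that of Frank and Nam \cite{FN}.

\subsection*{Outline of the paper}
Section~\ref{S_basic} treats families of balls, gives an existence criterion and proves
Proposition~\ref{prp_radial}. Section~\ref{S_solid} is devoted to Proposition~\ref{prp_solid}. In
Section~\ref{S_dumbbell} we prove Proposition~\ref{prp_neck} and deduce Theorems~\ref{thm1}
and~\ref{thm2}.

\subsection*{Notation}
\begin{itemize}
\item We set $\cI(E,F)=\int_{E\times F}|x-y|^{-\alpha}\,dx\,dy$ and $\cI(E)=\cI(E,E)$, so that
$\cE=P+\cI$.
\item $B_R^n$, or $B_R$, is the ball of radius $R$ centered at the origin of $\R^n$, and
$|\Sp^{n-2}|=(n-1)|B_1^{n-1}|$ is the area of the unit sphere of $\R^{n-1}$.
\item $\mathrm B(x,y)=\Gamma(x)\Gamma(y)/\Gamma(x+y)$ is the Beta function, and $\|\cdot\|$ is the
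norm of $L^2(\R)$.
\item Constants in $O(\cdot)$ may depend on the profile and on bounds for $|u|$ and for the number of
balls. They do not otherwise depend on $n$, $\alpha$ or $m$.
\end{itemize}

\section{Basic facts on balls and radial sets}\label{S_basic}

Under a dilation which multiplies the mass by $\theta$, the perimeter is multiplied by
$\theta^{1-1/n}$ and the Riesz energy by $\theta^{1+\eps}$. Therefore
\begin{equation}\label{scaling}
b(\theta m)=P_m\big(\theta^{1-1/n}+T(m)\,\theta^{1+\eps}\big),\qquad
T(\theta m)=\theta^{\eps+1/n}\,T(m).
\end{equation}
From the definitions of $\mopt$ and $\mcrit$ we obtain
\begin{equation}\label{Tvalues}
T(\mopt)=\frac1p,\qquad T(m)=\frac{e^{u(\eps+1/n)}}p,\qquad
\Tcrit:=T(\mcrit)=\frac{2^{1/n}-1}{1-2^{-\eps}}.
\end{equation}

\subsection{Families of balls}

\begin{lem}\label{lem_two}
If $m_1,m_2>0$ are distinct and $m=m_1+m_2$, then
\[
b(m_1)+b(m_2)>\min\{b(m),\,2b(m/2)\}.
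\]
\end{lem}

\begin{proof}
Put $\sigma=1-1/n\in(0,1)$ and $\tau=1+\eps\in(1,2)$. For $x\in[0,1]$, let
$h(x)=\big(b(\frac{1+x}2m)+b(\frac{1-x}2m)\big)/P_m$. By \eqref{scaling},
\[
h(x)=h(0)+\sum_{j\ge1}a_jx^{2j},\qquad
a_j=2^{1-\sigma}\binom\sigma{2j}+T(m)\,2^{1-\tau}\binom\tau{2j}.
\]
We have $\binom\sigma{2j}<0<\binom\tau{2j}$. The quotient $\binom\tau{2j}/|\binom\sigma{2j}|$
decreases strictly to $0$, since passing from $j$ to $j+1$ multiplies it by
$\frac{(2j-\tau)(2j+1-\tau)}{(2j-\sigma)(2j+1-\sigma)}$. Hence there is $j_0\ge1$ with $a_j>0$ for
$j<j_0$ and $a_j<0$ for $j>j_0$. It follows that
\[
x^{1-2j_0}h'(x)=\sum_{j\ge1}2ja_jx^{2(j-j_0)}
\]
is strictly decreasing on $(0,1)$. So $h'$ vanishes at most once, and can only pass from positive to
negative values. Thus $h(x)>\min\{h(0),h(1)\}$ for $0<x<1$.
\end{proof}

\begin{cor}\label{cor_balls}
Let $m_1,\dots,m_N>0$ have sum $m$.
\begin{enumerate}
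\item[(i)] If $m\le\mcrit$, then $\sum_ib(m_i)\ge b(m)$.
\item[(ii)] In general, $\sum_ib(m_i)\ge j\,b(m/j)$ for some integer $1\le j\le1+2m/\mcrit$.
\end{enumerate}
\end{cor}

\begin{proof}
For $m\le\mcrit$ we have $b(m)\le2b(m/2)$, so (i) follows from Lemma~\ref{lem_two} by induction on
$N$. For (ii), we use (i) to merge balls until at most one has mass $\le\mcrit/2$. At most
$1+2m/\mcrit$ balls remain. Among the families of total mass $m$ with at most this many balls there
is an optimal one, by compactness. By Lemma~\ref{lem_two}, its nonempty balls have equal masses.
\end{proof}

\begin{lem}\label{lem_jballs}
Assume $(R_{1/2})$. For bounded $u$ and $j$,
\begin{equation}\label{jballs}
\frac{j\,b(m/j)-b(m)}{P_m}=\frac\eps{2n}\Big((\log j-u)^2-u^2+O(\omega)\Big),
\qquad T(m)^2=\frac\eps n\,O(\omega).
\end{equation}
Moreover $\Tcrit\le2/p$ and $\log(\mcrit/\mopt)=\frac12\log2+O(\omega)$.
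\end{lem}

\begin{proof}
We shall repeatedly use
\begin{equation}\label{errors}
\frac1n\le\frac1{\eps p}=\eps\,\frac{n^2}{p^3}\le\eps\omega,\qquad
nT(m)=\frac1\eps\Big(1+\eps u+O\big(\eps^2+\tfrac1n\big)\Big),
\end{equation}
where the second identity comes from \eqref{Tvalues}. The first quotient in \eqref{jballs} equals
$j^{1/n}-1-T(m)(1-j^{-\eps})$. Multiplied by $n$, this is
\[
\log j-(1+\eps u)\Big(\log j-\frac\eps2\log^2j\Big)+O\big(\eps^2+\tfrac1n\big)
=\frac\eps2\big(\log^2j-2u\log j\big)+O(\eps\omega).
\]
Next, $T(m)^2=O(p^{-2})$ and $p^{-2}=\frac\eps n\frac{n^2}{p^3}$. Finally, \eqref{Tvalues} gives
$p\Tcrit\le2$ and
\[
\Big(\eps+\frac1n\Big)\log\frac{\mcrit}{\mopt}=\log(p\Tcrit)
=\frac\eps2\log2+O\big(\eps^2+\tfrac1n\big).\qedhere
\]
\end{proof}

\subsection{An existence criterion}

We use the following known result (\cite[Proposition~2.1]{NP}, in the form of
\cite[Proposition~1.3]{BMP}): for every $m>0$, the infimum of $\sum_i\cE(E^i)$ over the finite
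families of sets with $\sum_i|E^i|=m$ is attained. This infimum is clearly at most $e(m)$. The next
proof follows \cite{FN}.

\begin{prp}\label{prp_exist}
If $e(m)<(1+\Tcrit)P_m$, then Problem~\eqref{minpb} has a minimizer of mass $m$.
\end{prp}

\begin{proof}
Write $e(m)=(1+\Phi)P_m$, so that $\Phi<\Tcrit$. Let $(E^i)$ be a generalized minimizer with
$|E^i|=\theta_im>0$, and let $F^i$ be the dilate of $E^i$ with mass $m$. We have $P(F^i)\ge P_m$ and
$\theta_i^{1-1/n}\ge\theta_i^{1+\eps}$, whence
\[
\cE(E^i)=\theta_i^{1-1/n}P(F^i)+\theta_i^{1+\eps}\cI(F^i)
\ge\theta_i^{1-1/n}P_m+\theta_i^{1+\eps}\big(\cE(F^i)-P_m\big)
\ge\big(\theta_i^{1-1/n}+\Phi\,\theta_i^{1+\eps}\big)P_m .
\]
We sum over $i$ and use $\sum_i\cE(E^i)\le e(m)$. Together with Corollary~\ref{cor_balls}(i) for the
masses $\theta_i\mcrit$, this gives
\[
\Phi\Big(1-\sum_i\theta_i^{1+\eps}\Big)\ge\sum_i\theta_i^{1-1/n}-1
\ge\Tcrit\Big(1-\sum_i\theta_i^{1+\eps}\Big).
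\]
As $\Phi<\Tcrit$, we must have $\sum_i\theta_i^{1+\eps}=1$. So the family has a single component, and
that component is a minimizer.
\end{proof}

\subsection{Radial sets versus balls}

\begin{lem}\label{lem_asym}
Let $E$ be a set and $B$ a ball, both of mass $m$, and let $s=|B\setminus E|/m$. Then
$\cI(E)\ge(1-2\sqrt s)\,\cI(B)$.
\end{lem}

\begin{proof}
Let $S=B\setminus E$. Then $\cI(E)\ge\cI(B\setminus S)\ge\cI(B)-2\cI(B,S)$. The Riesz kernel is
positive definite, and balls maximize $\cI$ at fixed mass by the Riesz rearrangement inequality (see
\cite{LL} for both facts). Hence
\[
\cI(B,S)^2\le\cI(B)\,\cI(S)\le s^{1+\eps}\,\cI(B)^2\le s\,\cI(B)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp_radial}]
We may assume that $F$ is centered at the origin and has finite perimeter. The perimeter is the total
area of the spheres across which the indicator function of $F$ jumps. Only finitely many of these
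spheres have radius larger than any given positive number. Let $R_1$ be the largest radius. Then
$F\subset B_{R_1}$, and the set $H=B_{R_1}\setminus F$ satisfies $P(F)=P(B_{R_1})+P(H)$.

Let $B\subset B_{R_1}$ be the centered ball of mass $m$, and let $s=|B\setminus F|/m\le1$. Since
$B\setminus F\subset H$, the isoperimetric inequality gives
\[
P(F)\ge P_m+s^{1-1/n}P_m\ge(1+s)P_m .
\]
By Lemma~\ref{lem_asym}, and because $\cI(B)=T(m)P_m$,
\[
\cE(F)\ge b(m)+\big(s-2T(m)\sqrt s\big)P_m\ge b(m)-T(m)^2P_m .\qedhere
\]
\end{proof}

\section{Solids of revolution}\label{S_solid}

In this section we fix a profile $\rho=e^\psi$ and assume $(R_{1/2})$. In particular $\eps\le\frac12$,
$n\ge64$ and $p\ge32$. The section of $E_\rho$ at height $z$ is a ball of radius
\[
r(z)=\rho(\sqrt n\,z)^{1/(n-1)}\le1,
\]
so that $|E_\rho|=|B_1^{n-1}|/\sqrt n$. Let $B_R\subset\R^n$ be the ball of the same mass. We recall
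that, for bounded $t$ and large $x$,
\begin{equation}\label{gamma}
\Gamma(x+t)/\Gamma(x)=x^t\big(1+O(1/x)\big).
\end{equation}
It follows that
\begin{equation}\label{radius}
R^n=\frac{|B_1^{n-1}|}{\sqrt n\,|B_1^n|}=\frac{1+O(1/n)}{\sqrt{2\pi}} .
\end{equation}

For any polynomial $Q$, the integral $\int e^{t\psi}Q(\psi,\psi',\psi'')$ is a smooth function of
$t>0$. This justifies the Taylor expansions below. Integrating by parts, we have
$\av{\psi''}=-\av{\psi'^2}$ and $\av{\psi\psi''}=-\av{\psi'^2}-\av{\psi\psi'^2}$. The function
$L=\psi+\psi''+\frac12\psi'^2=-Y-c_0$ therefore satisfies
\begin{equation}\label{Lmoments}
\av L=\av\psi-\tfrac12\av{\psi'^2},\qquad
\av{L^2}=\av{\psi^2}-2\av{\psi'^2}-\av{\psi\psi'^2}+\av{(\psi''+\tfrac12\psi'^2)^2}.
\end{equation}

\subsection{Perimeter}

\begin{lem}\label{lem_per}
We have $\dfrac{P(E_\rho)}{P(B_R)}\le1+\dfrac{\av Y}n+O(n^{-2})$.
\end{lem}

\begin{proof}
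Since $r'=\frac{\sqrt n}{n-1}\,r\,\psi'(\sqrt n\,z)$ and $r\le1$,
\[
r^{n-2}\sqrt{1+r'^2}\le r^{n-2}+\frac{n}{2(n-1)^2}\,r^{n-1}\psi'(\sqrt n\,z)^2 .
\]
We integrate in $z$ and multiply by $|\Sp^{n-2}|/|E_\rho|$. By \eqref{Lmoments},
\[
\frac{P(E_\rho)}{|E_\rho|}\le(n-1)\Big(\av{e^{-\psi/(n-1)}}+\frac{n\av{\psi'^2}}{2(n-1)^2}\Big)
=(n-1)\Big(1-\frac{\av L}n+O(n^{-2})\Big).
\]
On the other hand $P(B_R)/|B_R|=n/R$, and \eqref{radius} gives
$\frac{n-1}nR=1-\frac{c_0}n+O(n^{-2})$. The lemma follows, because $\av Y=-\av L-c_0$.
\end{proof}

\subsection{Riesz energy}

\begin{lem}\label{lem_riesz}
We have
$\dfrac{\cI(E_\rho)}{\cI(B_R)}\le1-\eps\av Y+\dfrac{\eps^2}2\av{Y^2}+O\Big(\eps^3+\dfrac1p\Big)$.
\end{lem}

\begin{proof}
\emph{Step 1. Reduction to one dimension.} Write $x=(t\xi,z)$ and $y=(t'\xi',z')$ with
$\xi,\xi'\in\Sp^{n-2}$, and put $d=|\xi-\xi'|$. For $x,y\in E_\rho$ we have $tt'\le1$, so
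\[
|x-y|^2=tt'd^2+(t-t')^2+(z-z')^2\ge tt'\big(d^2+(z-z')^2\big).
\]
Let $\mathbb E$ denote the average over $(\xi,\xi')$, and set
\[
k(w)=\mathbb E\,(d^2+w^2)^{-\alpha/2},\qquad q=n-1-\frac\alpha2=\frac{n+p-2}2,\qquad
\theta=\frac q{n-1},\qquad f=\rho^\theta .
\]
We have $\int_0^{r(z)}t^{n-2-\alpha/2}\,dt=f(\sqrt n\,z)/q$. Therefore
\[
\cI(E_\rho)\le\frac{|\Sp^{n-2}|^2}{q^2\sqrt n}\int_\R k(w)\,g(\sqrt n\,w)\,dw,\qquad
g(s)=\int_\R f(v)f(v+s)\,dv .
\]
Plancherel's theorem and the inequality $\cos x\le1-\frac{x^2}2+\frac{x^4}{24}$ give
\[
g(s)\le\|f\|^2-\frac{s^2}2\|f'\|^2+\frac{s^4}{24}\|f''\|^2 .
\]
With $K_j=\int_\R w^{2j}k(w)\,dw$, we obtain
\begin{equation}\label{reduction}
\cI(E_\rho)\le M\Big(\|f\|^2-\frac{nK_1}{2K_0}\|f'\|^2+\frac{n^2K_2}{24K_0}\|f''\|^2\Big),\qquad
M=\frac{|\Sp^{n-2}|^2K_0}{q^2\sqrt n}.
\end{equation}

\emph{Step 2. The moments of $k$.} The variable $d^2/4$ has the Beta distribution with both
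parameters equal to $\frac{n-2}2$. Hence, for $j=0,1,2$,
\[
K_j=\mathrm B\Big(j+\frac12,\frac{\alpha-1}2-j\Big)\,\mathbb E\,d^{\,2j+1-\alpha},\qquad
\mathbb E\,d^{\,2j+1-\alpha}=2^{2j+1-\alpha}\,
\frac{\mathrm B\big(\frac{p-1}2+j,\frac{n-2}2\big)}{\mathrm B\big(\frac{n-2}2,\frac{n-2}2\big)} .
\]
It follows that
\begin{align*}
\frac{nK_1}{K_0}&=\frac{4n(p-1)}{(\alpha-3)(n+p-3)}=4\eps+O\big(\eps^3+\tfrac1n\big),\\
\frac{nK_2}{K_1}&=\frac{12n(p+1)}{(\alpha-5)(n+p-1)}=12\eps+O\big(\eps^3+\tfrac1n\big).
\end{align*}
The bracket in \eqref{reduction} thus equals
$\|f\|^2-2\eps\|f'\|^2+2\eps^2\|f''\|^2+O(\eps^3+\frac1n)$.

\emph{Step 3. Expansion of the bracket.} We have $2\theta=1+\eps+O(1/n)$, together with
$f'=\theta\psi'f$ and $f''=(\theta\psi''+\theta^2\psi'^2)f$. Up to errors $O(\eps^3+\frac1n)$,
\begin{align*}
\|f\|^2&=1+\eps\av\psi+\tfrac{\eps^2}2\av{\psi^2},\\
2\eps\|f'\|^2&=\tfrac\eps2\av{\psi'^2}+\eps^2\big(\av{\psi'^2}+\tfrac12\av{\psi\psi'^2}\big),\\
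2\eps^2\|f''\|^2&=\tfrac{\eps^2}2\av{(\psi''+\tfrac12\psi'^2)^2}.
\end{align*}
Comparing with \eqref{Lmoments}, we find
\begin{equation}\label{bracket}
\cI(E_\rho)\le M\Big(1+\eps\av L+\frac{\eps^2}2\av{L^2}+O\big(\eps^3+\tfrac1n\big)\Big)
=M\Big(\av{e^{\eps L}}_2+O\big(\eps^3+\tfrac1n\big)\Big),
\end{equation}
where $\av{e^{\eps L}}_2$ denotes the Taylor polynomial of order two in $\eps$.

\emph{Step 4. Comparison with the ball.} By the duplication formula for $\Gamma$,
\[
M=\frac{2^p\pi^{n-1}\,\Gamma(\frac{\alpha-1}2)\,\Gamma(\frac{p-1}2)}
{\sqrt n\,q^2\,\Gamma(\frac\alpha2)\,\Gamma(\frac{n-1}2)\,\Gamma(q-\frac12)} .
\]
The Riesz energy of the unit ball is (see \cite[Lemma~2.3]{BMP})
\[
\cI(B_1)=\frac{2^{p+1}\pi^{n-1/2}\,\Gamma(\frac{p+1}2)}{p\,\Gamma(\frac n2)\,\Gamma(q+2)} .
\]
Using \eqref{gamma}, we get
\[
\frac{\cI(B_1)}M=\sqrt{\pi n}\;\frac{p-1}p\cdot
\frac{\Gamma(\frac\alpha2)}{\Gamma(\frac{\alpha-1}2)}\cdot
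\frac{\Gamma(\frac{n-1}2)}{\Gamma(\frac n2)}\cdot\frac{q^2\,\Gamma(q-\frac12)}{\Gamma(q+2)}
=\sqrt{2\pi\,\frac{1-\eps}{1+\eps}}\;\Big(1+O\big(\tfrac1p\big)\Big).
\]
Now $\cI(B_R)=R^{n(1+\eps)}\cI(B_1)$, so \eqref{radius} yields
\[
\frac M{\cI(B_R)}=(2\pi)^{\eps/2}\sqrt{\frac{1+\eps}{1-\eps}}\;\Big(1+O\big(\tfrac1p\big)\Big)
=e^{c_0\eps}\Big(1+O\big(\eps^3+\tfrac1p\big)\Big).
\]
We multiply this by \eqref{bracket}. Since $L+c_0=-Y$, the Taylor polynomial of order two of the
product is $1-\eps\av Y+\frac{\eps^2}2\av{Y^2}$. This proves the lemma.
\end{proof}

\subsection{Solids of revolution versus balls}

\begin{proof}[Proof of Proposition~\ref{prp_solid}]
The two quotients estimated above are invariant under dilations. Hence
\[
\frac{\cE(E_{\rho,m})-b(m)}{P_m}
=\Big(\frac{P(E_\rho)}{P(B_R)}-1\Big)+T(m)\Big(\frac{\cI(E_\rho)}{\cI(B_R)}-1\Big).
\]
By Lemmas~\ref{lem_per} and~\ref{lem_riesz} and by \eqref{errors}, $n$ times the right-hand side is
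at most
\[
\av Y-(1+\eps u)\Big(\av Y-\frac\eps2\av{Y^2}\Big)+O\Big(\eps^2+\frac1n+\frac1{\eps p}\Big)
=\frac\eps2\Big(\av{Y^2}-2u\av Y+O(\omega)\Big).\qedhere
\]
\end{proof}

\section{Dumbbells}\label{S_dumbbell}

\subsection{Energy of the neck}

\begin{proof}[Proof of Proposition~\ref{prp_neck}]
Let $\gamma$ be the standard Gaussian density. The function $\rho_\ell$ is a convex combination of
$\gamma$ and $\gamma(\cdot\pm\ell)$, so it is a probability density bounded by $1$. Put
\[
\eta=e^{-\ell^2/2},\qquad\kappa=\frac\eta{1+\eta},\qquad x=\frac{\ell s}2,\qquad y=\ell|s| .
\]
Then
\begin{equation}\label{rhoell}
\rho_\ell=2\kappa\gamma\cosh^2x=\tfrac12\,\kappa\gamma\,(1+e^y)(1+e^{-y}).
\end{equation}
For $\psi=\log\rho_\ell$ we compute
\[
\psi'=-s+\ell\tanh x,\qquad\psi''=-1+\tfrac{\ell^2}2(1-\tanh^2x),
\]
so $\rho_\ell$ is a profile. Moreover
\[
\psi''+\tfrac12\psi'^2=-1+\tfrac{s^2}2+\tfrac{\ell^2}2-2x\tanh x .
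\]
Inserting this into \eqref{defY}, we obtain $Z=2S-\log(1+\eta)$, where
\[
S=\log(2\cosh x)-x\tanh x=\log(1+e^{-y})+\frac y{1+e^y}.
\]
The function $w\mapsto(1+1/w)\log(1+w)$ increases from $1$ to $2\log2<1.4$ on $(0,1]$. Taking
$w=e^{-y}$ gives
\begin{equation}\label{Sbounds}
y+1\le(1+e^y)S\le y+1.4 .
\end{equation}

By \eqref{rhoell} and \eqref{Sbounds},
\[
\av{2S}\ge\kappa\int_\R(1+\ell|s|)\,\gamma(s)\,ds=\kappa\big(1+\ell\sqrt{2/\pi}\big).
\]
Using also $1+e^{-y}=e^{-y}(1+e^y)$ and $\gamma\le1/\sqrt{2\pi}$,
\[
\av{4S^2}\le2\kappa\int_\R(y+1.4)^2e^{-y}\gamma(s)\,ds
\le\frac{4\kappa}{\ell\sqrt{2\pi}}\int_0^\infty(y+1.4)^2e^{-y}\,dy
=\frac{27.04\,\kappa}{\ell\sqrt{2\pi}}\le\frac{10.8\,\kappa}\ell .
\]
Finally $S\ge0$ and $0\le\log(1+\eta)\le\eta=\kappa(1+\eta)$, while $\ell\eta<10^{-4}$ for
$\ell\ge5$. Therefore
\[
\av Z\ge\kappa\big(\ell\sqrt{2/\pi}-\eta\big)\ge0.79\,\ell\kappa,\qquad
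\av{Z^2}\le\av{4S^2}+\eta^2\le\frac{11\,\kappa}\ell .
\]
Since $11/0.79<14$, the proposition follows.
\end{proof}

\subsection{Dumbbells versus one radial set}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We take $\rho=\rho_5$. By Proposition~\ref{prp_neck}, the number
\[
\delta=\tfrac14\big(\av Z\log2-\av{Z^2}\big)=\tfrac14\big(\av Y\log2-\av{Y^2}\big)
\]
is a positive universal constant. Let $n$, $\alpha$ and $m$ be as in the theorem, with $c$ small. By
Lemma~\ref{lem_jballs}, $u=\frac12\log2+O(c)$. Thus
\[
\av{(Y-u)^2}-u^2=\av{Y^2}-2u\av Y=-4\delta+O(c).
\]
For $c$ small enough, Proposition~\ref{prp_solid} gives
\begin{equation}\label{gain}
e(m)\le b(m)-\delta\,\frac\eps n\,P_m=\Big(1+T(m)-\frac{\delta\eps}n\Big)P_m .
\end{equation}

\emph{Existence.} We use \eqref{scaling}, together with $\eps+1/n\le2\eps\le1$ and $\Tcrit\le2/p$,
to get
\[
T(m)\le(1+c\eps)^{2\eps}\,\Tcrit\le\Tcrit+2c\eps^2\,\Tcrit\le\Tcrit+\frac{4c\eps}n .
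\]
If $4c<\delta$, then \eqref{gain} implies $e(m)<(1+\Tcrit)P_m$. A minimizer exists by
Proposition~\ref{prp_exist}.

\emph{Proof of (i).} Let $F$ be radial of mass $m$. By Proposition~\ref{prp_radial}, \eqref{jballs}
and \eqref{gain},
\[
\cE(F)\ge b(m)-O(c)\,\frac\eps n\,P_m\ge e(m)+\big(\delta-O(c)\big)\frac\eps n\,P_m .
\]
This gives (i) for small $c$. In particular no minimizer is radial.

\emph{Proof of (ii).} Let $E$ be a minimizer and $B$ a ball of mass $m$. Since $P(E)\ge P_m$ and
$T(m)\le3/p$, inequality \eqref{gain} gives
\[
\cI(E)\le\Big(1-\frac{\delta\eps}{nT(m)}\Big)\cI(B)\le\Big(1-\frac{\delta\eps^2}3\Big)\cI(B).
\]
By Lemma~\ref{lem_asym}, $|B\setminus E|\ge\delta^2\eps^4m/36$. This gives (ii) for small $c$.

Finally, balls are not minimizers at the mass $(1-c)\mcrit$, and a minimizer exists at the mass
$(1+c\eps)\mcrit$. Hence $\mball<\mcrit<\mex$.
\end{proof}

\subsection{Dumbbells versus several radial sets}

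\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\mu=m/\mopt\in\mathcal K$, and let $k\ge2$ be the integer with $\sqrt{k(k-1)}\le\mu<k$. By
compactness, $k$ is bounded and $\log(k/\mu)\ge\lambda$ for some $\lambda>0$ depending only on
$\mathcal K$. All constants below depend only on $\mathcal K$.

\emph{Step 1. Radial families.} Let $(F^i)$ be a finite family of radial sets whose masses $m_i$ add
up to $m$. By \eqref{scaling}, $T(m)^2P_m$ is proportional to $m^{1+2\eps+1/n}$, so it is
superadditive in $m$. Proposition~\ref{prp_radial} and Corollary~\ref{cor_balls}(ii) then give
\[
\sum_i\cE(F^i)\ge\sum_ib(m_i)-T(m)^2P_m\ge j\,b(m/j)-T(m)^2P_m
\]
for some bounded integer $j$. Our choice of $k$ makes $|\log k-\log\mu|$ minimal among positive
integers. By \eqref{jballs},
\begin{equation}\label{radialfamily}
\sum_i\cE(F^i)\ge k\,b(m/k)-O(\omega)\,\frac\eps n\,P_m .
\end{equation}

\emph{Step 2. Joining two of the balls.} Fix $\ell\ge5$ with $14/\ell^2\le\lambda$, and let
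$\rho=\rho_\ell$. Put $m'=2m/k$ and $u'=\log(m'/\mopt)=\log2-\log(k/\mu)$. Then
$Y-u'=\log(k/\mu)-Z$, and Proposition~\ref{prp_neck} gives
\[
\av{(Y-u')^2}-(\log2-u')^2=\av{Z^2}-2\log(k/\mu)\av Z\le-\lambda\av Z .
\]
We apply Proposition~\ref{prp_solid}, and \eqref{jballs} with $j=2$, at the mass $m'$. Since
$P_{m'}\ge\frac2kP_m$, for $c$ small we obtain
\[
\cE(E_{\rho,m'})\le2b(m/k)-\frac{\lambda\av Z}{2k}\,\frac\eps n\,P_m .
\]
The family made of $E_{\rho,m'}$ and of $k-2$ balls of mass $m/k$ has total mass $m$. For $c$ small,
its energy is strictly less than the right-hand side of \eqref{radialfamily}. Hence no family of
radial sets is a generalized minimizer of mass $m$.
\end{proof}

\end{document}
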